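\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Real Interference Alignment with a Single Fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Motahari, Oveis Gharan, and Khandani that the real, time-invariant, two-user $X$ channel has $\frac43$ Degrees-of-Freedom (DOF) almost surely. Earlier proofs separate three real directions at each receiver and rely on the Khintchine-Groshev theorem or on a measure estimate of the same kind. Here only two directions have to be separated, and the third equation that a receiver needs comes from repeating two of the data streams at low power. One rational approximation of one number then suffices, and the decoder is analyzed by summing a geometric series.

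The proof also gives a stronger statement. The total DOF is $\frac43$ for every channel with nonzero gains whose cross ratio $h_{11}h_{22}/(h_{12}h_{21})$ is irrational.
\end{abstract}

\begin{IEEEkeywords}
$X$ channel, interference alignment, degrees of freedom, multi-layer constellations, pigeonhole principle.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{I}{nterference} costs a receiver less when the unwanted signals overlap. The basic example is the two-user $X$ channel, in which each of two transmitters has a message for each of two receivers. Interference alignment was developed for this channel by Maddah-Ali, Motahari, and Khandani \cite{MMK} and by Jafar and Shamai \cite{JS}. For single antenna nodes, \cite{JS} bounds the total Degrees-of-Freedom (DOF) by $\frac43$ and attains the bound when the gains vary. Cadambe, Jafar, and Wang \cite{CJW} attained it for almost all constant complex gains by using their phases.

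Constant real gains offer neither variation nor phase. Etkin and Ordentlich \cite{EO} showed, for a class of interference channels, that the arithmetic of the gains can serve instead. Motahari, Oveis Gharan, and Khandani then proved that the constant real $X$ channel has total DOF $\frac43$ for almost all gains \cite[Theorem~3]{MGK}. This theorem is our subject; the separate results of \cite{MGK} on interference channels are not treated here. In its proof, each receiver observes an integer combination of three real numbers, and the Khintchine-Groshev theorem keeps such combinations apart.

The method was extended to larger networks in \cite{MGMK}, using Diophantine approximation on manifolds. Niesen and Maddah-Ali \cite{NM} proved a finite-power version of Groshev's theorem and found the capacity of the $X$ channel within a constant gap, outside an outage set of gains. For interference channels, Wu, Shamai, and Verd\'u \cite{WSV} expressed the DOF through information dimension, and Stotz and B\"olcskei \cite{SB} derived explicit conditions for full DOF from a theorem of Hochman on self-similar measures.

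In this paper the signaling is changed so that no estimate for three real numbers is needed. Section~\ref{sec main} describes the result and the origin of the ideas. Section~\ref{sec coding} constructs the code, Section~\ref{sec dof} computes the DOF, and Section~\ref{sec conclusion} concludes. The only outside results used are the point-to-point random coding theorem, Fano's inequality, and basic properties of entropy \cite{CT}.

\textbf{Notation}: $\lfloor x\rfloor$ is the largest integer not exceeding $x$. Entropy, differential entropy, and mutual information are written $H$, $H_{\mathrm d}$, and $I$. Logarithms are to base two.

\section{Main Contributions}\label{sec main}
The two-user $X$ channel is
\begin{equation}\label{channel}
\begin{aligned}
y_1&=h_{11}x_1+h_{12}x_2+z_1,\\
y_2&=h_{21}x_1+h_{22}x_2+z_2.
\end{aligned}
\end{equation}
The gains are real, constant, and known to all nodes. The noises are Gaussian with mean zero and variance $\sigma^2$, independent over time and receivers. Each input has average power at most $P$. Transmitter $j$ has a message $M_{ij}$ of rate $R_{ij}$ for Receiver $i$, and the four messages are independent and uniform. If $C(P)$ is the supremum of the achievable sum rates, the total DOF is
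\begin{equation}\label{dof}
r_{\text{sum}}=\lim_{P\to\infty}\frac{C(P)}{\frac12\log P}.
\end{equation}

\subsection{An Explicit Condition: The Cross Ratio}
Theorem~\ref{main} below shows that $r_{\text{sum}}=\frac43$ whenever the gains are nonzero and the cross ratio
\begin{equation}\label{cross}
h=\frac{h_{11}h_{22}}{h_{12}h_{21}}
\end{equation}
is irrational. The almost sure statement follows because the rationals are countable. Algebraic irrationals and Liouville numbers are covered alike. To our knowledge, this condition is new for the real $X$ channel.

\subsection{A Weak Copy: Two Directions Instead of Three}
A receiver must resolve three integers: two intended symbols and one sum of interfering symbols. In \cite{MGK} they arrive along three directions of comparable size. The shortest complete proof known to us keeps that scheme and proves the required half of the Khintchine-Groshev theorem directly. It estimates the measure of the bad directions for each integer vector, applies the Borel-Cantelli lemma, and transfers the resulting null set to the channel gains.

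The scheme below makes these steps unnecessary. At high power, each receiver sees only a number $a+bh$ with integers $a$ and $b$. A single fraction close to $h$ shows that $a$ and $b$ can be read from it, which gives two equations. The symbols meant for Receiver~2 are also repeated at low power. This weak copy gives each receiver its third equation: it shows Receiver~1 the interference to be removed, and it shows Receiver~2 its missing symbol.

The weak copy is the new step; the other ingredients are borrowed. The alignment pattern is that of \cite{JS,MGK}. Multi-layer constellations appear in \cite{CJS,EO}. They are combined with one rational approximation in \cite[Section~V-B]{MGK} for the symmetric three-user interference channel, where only two directions are present from the start; see also \cite{WSV}. Solving for symbols from decoded integer combinations is the viewpoint of compute-and-forward \cite{NG}, and repetition across parallel sub-channels is used to cancel interference in \cite{CJ}. Charging the noise by the entropy of its integer part is a standard device in work on information dimension.

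\section{Coding Scheme}\label{sec coding}
Assume that the gains are nonzero and $h$ is irrational. Exchanging the names of the receivers replaces $h$ by $1/h$, so we may assume $|h|\ge1$. Let the transmitters send $x_1=h_{12}s_1$ and $x_2=h_{11}s_2$, and let Receivers~1 and~2 divide their outputs by $h_{11}h_{12}$ and $h_{12}h_{21}$, respectively. The outputs become $\tilde y_i=r_i+\tilde z_i$, where
\begin{equation}\label{standard}
r_1=s_1+s_2,\qquad r_2=s_1+hs_2,
\end{equation}
and $\tilde z_i$ is Gaussian with a variance that does not depend on $P$.

\subsection{Encoding}
Fix coprime integers $p$ and $q\ge6$ with
\begin{equation}\label{dirichlet}
\Big|h-\frac pq\Big|<\frac1{q^2}.
\end{equation}
Dirichlet's argument gives such pairs with $q$ arbitrarily large. Indeed, two of the fractional parts of $0,h,\ldots,nh$ differ by less than $1/n$, so $|qh-p|<1/n\le 1/q$ for some integers $p$ and $1\le q\le n$. Cancelling common factors preserves this, and $q\to\infty$ with $n$ because $qh$ is never an integer.

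Put
\begin{equation}\label{parameters}
Q=\lfloor q/6\rfloor,\qquad B=2|h|q.
\end{equation}
The base $B$ need not be an integer. Transmitter $j$ has a data stream $\mathbf u_j$ for Receiver~1 and a data stream $\mathbf v_j$ for Receiver~2. In one channel use, each stream supplies $L$ digits from $\{0,\ldots,Q\}$, written $u_{jl}$ or $v_{jl}$ for $0\le l<L$. The transmit signals are
\begin{equation}\label{signals}
\begin{aligned}
s_1&=\sum_{l=0}^{L-1}\Big((hu_{1l}+v_{1l})B^{3l+2}+v_{1l}B^{3l}\Big),\\
s_2&=\sum_{l=0}^{L-1}\Big((u_{2l}+v_{2l})B^{3l+2}+v_{2l}B^{3l}\Big).
\end{aligned}
\end{equation}
The terms $v_{jl}B^{3l}$ are the weak copies. Each layer carries four digits in three powers of $B$, which is where the ratio $\frac43$ comes from.

\subsection{Received Signal and Interference Alignment}
Substituting (\ref{signals}) in (\ref{standard}) gives
\begin{equation}\label{received}
r_i=\sum_{l=0}^{L-1}\big(c_{il}B^{3l+2}+f_{il}B^{3l}\big),
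\end{equation}
with coarse and fine coefficients
\begin{equation}\label{coefficients}
\begin{aligned}
c_{1l}&=(u_{2l}+v_{1l}+v_{2l})+hu_{1l}, &\qquad f_{1l}&=v_{1l}+v_{2l},\\
c_{2l}&=v_{1l}+h(u_{1l}+u_{2l}+v_{2l}), &\qquad f_{2l}&=v_{1l}+hv_{2l}.
\end{aligned}
\end{equation}
At each receiver, the two unwanted digits enter only through their sum.

If all digits lie in $[-Q,Q]$, every coefficient of a power of $B$ in (\ref{signals}) and (\ref{received}) has absolute value at most $4|h|Q\le B/3\le B-1$. For any real numbers $d_k$ with $|d_k|\le B-1$, the geometric series gives
\begin{equation}\label{geometric}
\Big|\sum_{0\le k<m}d_kB^k\Big|\le B^m-1.
\end{equation}
In particular, $|s_j|<B^{3L}$.

\subsection{Decoding}
The first lemma is a classical consequence of (\ref{dirichlet}).

\begin{lemma}\label{gap}
If $a$ and $b$ are integers with $|b|\le q/2$ and $|a+bh|<\frac1{2q}$, then $a=b=0$.
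\end{lemma}
\begin{IEEEproof}
We have $|aq+bp|\le q|a+bh|+|b|\,|p-qh|<\frac12+\frac12$, so the integer $aq+bp$ is zero. Hence $q$ divides $b$, which forces $b=0$ and then $a=0$.
\end{IEEEproof}

The second lemma shows that a receiver can read its digits from the top layer down.

\begin{lemma}\label{separation}
If two choices of the digits give values of $r_i$ that differ by less than one, then they agree on both streams intended for Receiver $i$.
\end{lemma}
\begin{IEEEproof}
Subtract the two choices. By linearity, (\ref{received}) and (\ref{coefficients}) hold for the differences, for which we keep the same letters. The digits are now integers in $[-Q,Q]$, and $|r_i|<1$.

We use downward induction on $l$. Suppose that $c_{ik}=f_{ik}=0$ for all $k>l$, which is vacuous for $l=L-1$. By (\ref{geometric}),
\[
|c_{il}|B^{3l+2}\le|r_i|+B^{3l+1}-1<B^{3l+1},
\]
so $|c_{il}|<\frac1B\le\frac1{2q}$. In (\ref{coefficients}), $c_{il}$ is written as $a+bh$ with $|b|\le3Q\le q/2$. Lemma~\ref{gap} gives $a=b=0$, and so $c_{il}=0$. Using (\ref{geometric}) again,
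\[
|f_{il}|B^{3l}\le|r_i|+B^{3l}-1<B^{3l},
\]
so $|f_{il}|<1$.

At Receiver~1, we have obtained $u_{1l}=0$, $u_{2l}+v_{1l}+v_{2l}=0$, and $|v_{1l}+v_{2l}|<1$. Hence $v_{1l}+v_{2l}=0$ and $u_{2l}=0$.

At Receiver~2, we have obtained $v_{1l}=0$ and $|v_{1l}+hv_{2l}|<1$. Since $|h|\ge1$, this gives $v_{2l}=0$.

In either case the intended digits of layer $l$ vanish and $f_{il}=0$, so the induction continues.
\end{IEEEproof}

\section{Two-user $X$ Channel: $\text{DOF}=\frac43$ for Every Irrational Cross Ratio}\label{sec dof}

\begin{theorem}\label{main}
If the gains in (\ref{channel}) are nonzero and their cross ratio (\ref{cross}) is irrational, then the limit (\ref{dof}) exists and equals $\frac43$. In particular, $r_{\text{sum}}=\frac43$ for Lebesgue almost all gains.
\end{theorem}

The second assertion follows from the first, since for fixed nonzero $h_{12},h_{21},h_{22}$ only countably many values of $h_{11}$ are excluded. The first is proved in the next two subsections.

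\subsection{Performance Analysis: The Lower Bound}
Let all digits be independent and uniform. The pair $(\tilde y_i,\lfloor\tilde z_i\rfloor)$ confines $r_i$ to a half-open interval of length one. By Lemma~\ref{separation}, it determines each stream $\mathbf w$ intended for Receiver $i$. Thus $H(\mathbf w\mid\tilde y_i)\le H(\lfloor\tilde z_i\rfloor)$, that is,
\begin{equation}\label{rate}
I(\mathbf w;\tilde y_i)\ge L\log(Q+1)-H(\lfloor\tilde z_i\rfloor).
\end{equation}
The last entropy is finite because $\tilde z_i$ is Gaussian, and it depends on neither $L$ nor $P$.

Give the four streams independent random codebooks with i.i.d.\ uniform entries. Averaged over the other three codebooks, the channel from a stream to its receiver is memoryless. By the random coding theorem, its average error probability tends to zero at any rate below $I(\mathbf w;\tilde y_i)$. The sum of the four error probabilities therefore tends to zero for some sequence of codebooks.

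Let $\gamma=\max(|h_{11}|,|h_{12}|)$ and, for large $P$, take
\[
L=\left\lfloor\frac{\log(\sqrt P/\gamma)}{3\log B}\right\rfloor.
\]
Then $|x_j|\le\gamma B^{3L}\le\sqrt P$ in every channel use, so the power constraint holds. Adding the four rates and letting $P\to\infty$ with $q$ fixed, we obtain
\begin{equation}\label{lower}
\liminf_{P\to\infty}\frac{C(P)}{\frac12\log P}\ \ge\ \frac{4\log(Q+1)}{3\log B}\ \ge\ \frac43\cdot\frac{\log(q/6)}{\log(2|h|q)}.
\end{equation}
Since $q$ can be arbitrarily large, the left side is at least $\frac43$.

\subsection{Three Messages at a Time: The Upper Bound}
The matching bound is due to Jafar and Shamai \cite{JS}. We include the usual argument for completeness. Put $g=h_{22}/h_{12}$ and $\xi=z_2-gz_1$, so that
\[
y_2=h_{21}x_1+g(y_1-h_{11}x_1)+\xi.
\]
Consider codes of length $n$ with vanishing error probability. An observer who knows $y_1^n$, $\xi^n$, and $M_{21}$ can decode $M_{11}$ and $M_{12}$ as Receiver~1 does. It can then compute $x_1^n$ and $y_2^n$, and decode $M_{22}$ as Receiver~2 does. By Fano's inequality,
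\begin{align*}
n(R_{11}+R_{12}+R_{22})-o(n)
&\le I(M_{11},M_{12},M_{22};\,y_1^n,\xi^n\mid M_{21})\\
&\le H_{\mathrm d}(y_1^n)+H_{\mathrm d}(\xi^n)-H_{\mathrm d}(z_1^n,\xi^n)\\
&\le\frac n2\log\Big(1+\frac{4\gamma^2P}{\sigma^2}\Big)+\frac n2\log(1+g^2).
\end{align*}
The last step uses the Gaussian bound on differential entropy and the identity $H_{\mathrm d}(z_1^n,\xi^n)=H_{\mathrm d}(z_1^n,z_2^n)$.

Renaming transmitters and receivers shows that any three of the four rates sum to at most $\frac12\log P+O(1)$. Adding these four inequalities gives $3C(P)\le4\cdot\frac12\log P+O(1)$. Together with (\ref{lower}), this proves Theorem~\ref{main}.\hfill$\blacksquare$

\begin{remark}
The additional channels cannot all be reached by a sharper analysis of the signaling in \cite[Section~IV-B]{MGK}. If $h_{11}=h_{12}=h_{21}=1$ and $h_{22}=h$, that signaling delivers a multiple of $hu_1+(u_2+v_1+v_2)$ to Receiver~1, so $u_2$ merges with the interference for every $h$. The same merging occurs in $c_{1l}$, and the weak copy $f_{1l}$ undoes it.
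\end{remark}

\begin{remark}
Irrationality was used only to make $q$ large. The bound (\ref{lower}) therefore also holds for a rational cross ratio $h=p/q$ in lowest terms with $|h|\ge1$ and $q\ge6$. The exact DOF in the rational case is not determined here.
\end{remark}

\section{Conclusion}\label{sec conclusion}
Repeating two data streams at low power leaves each receiver of the $X$ channel with only the directions $1$ and $h$ to separate. The pigeonhole principle and a geometric series then take the place of the Khintchine-Groshev theorem. The total DOF of $\frac43$ follows for all nonzero gains with an irrational cross ratio, and hence almost surely.

\end{document}
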